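\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\av}[1]{\langle #1\rangle_{\rm av}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\mean}{\operatorname{mean}}

\begin{document}

\title{Exact brightness limit of broadband down-conversion\\
and randomly poled crystals that reach it}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The squared phase-matching function of a poled crystal of length $L$, integrated over a band of phase mismatches whose edges have a ratio of at most $7/4$, is proved never to exceed $8L/\pi$. Nothing is assumed about the sizes or the order of the domains. This fixes the highest photon-pair generation rate for a given spectrum. The limit can be broken if the ratio exceeds $7/3$. Long crystals made of randomly shuffled chirped segments approach the limit with any prescribed spectrum, and do so without speckle in every realization.
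\end{abstract}

\section{Introduction}

Spontaneous parametric down-conversion (SPDC) is the usual source of photon pairs correlated in time \cite{Hong1987}. Quasi-phase-matching \cite{Armstrong1962,Fejer1992} makes the pattern of nonlinear domains a design variable of such a source. Chirped patterns give very wide spectra and femtosecond correlation times \cite{Carrasco2004,Harris2007,Nasr2008}. General spectra can be synthesized by optimization or by tracking algorithms \cite{Phillips2013,Tambasco2016,Graffitti2017}, most recently with freely variable domains shorter than the coherence length \cite{Schlosser2026}.

Disorder also broadens the nonlinear response \cite{Baudrier2004}. Svozil\'{\i}k and Pe\v{r}ina \cite{Svozilik2010} found that crystals with independent random domain lengths emit pairs at a rate linear in the crystal length. In their calculations the mean rate was at least 80\,\% of that of a chirped crystal of equal spectral width. Individual realizations, however, have strongly peaked spectra, and their characteristics fluctuate by up to about 40\,\%. At weak chirp the mean rate of random crystals was even slightly the higher one \cite{Perina2011}. A recent review still describes the rates as comparable \cite{Teich2026}. These comparisons do not say how bright the best pattern is, or whether a random one can be as bright.

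The existing bounds do not settle this. Parseval's theorem limits the squared phase-matching function, integrated over positive mismatches, to $\pi L$. If the pattern is replaced by its first Fourier order with a slowly varying envelope, the familiar area rule gives the smaller value $8L/\pi$ (cf.\ \cite{Nash1970,Phillips2013}). That replacement is uncontrolled for irregular patterns, and we show below that its conclusion is false for wide bands. The recent optimality proof for cascaded conversion \cite{Fan2026} also works within a slowly varying model. The related bounds of diffractive optics \cite{Wyrowski1991,Krackhardt1992} leave a maximization over the phases of the target to be carried out.

Here we prove that $8L/\pi$ is an exact limit for every pattern and every length, provided that the largest mismatch in the band is at most $7/4$ times the smallest. For the example of Ref.~\cite{Svozilik2010} this ratio is about $1.1$. We then show that a family of random crystals asymptotically attains 100\,\% of the limit. The comparison of an ensemble average with one chirped design is thus replaced by the optimality of each realization among all designs.

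\section{Spontaneous parametric down-conversion in arbitrarily poled crystals}

We use the model of Ref.~\cite{Svozilik2010}: collinear lossless propagation, an undepleted cw pump of amplitude $\xi_p$ and frequency $\omega_p$, and first-order perturbation theory. A signal photon of frequency $\omega$ has its twin at $\omega_p-\omega$. We write $k(\omega)=k_p-k_s-k_i$ for their phase mismatch. The spectral density of the pair rate is
\begin{equation}
 n(\omega)=C(\omega)\,|F(k(\omega))|^2,\qquad
 F(k)=\int_0^L s(z)\,e^{ikz}\,dz .
\label{model}
\end{equation}
The continuous positive factor $C=|g|^2|\xi_p|^2/2\pi$ contains the coupling constant $g$ and does not depend on the poling. The normalized susceptibility $s(z)$ equals $\pm1$ in a poled crystal. We allow any real measurable $s$ with $|s|\le1$, which includes partly inverted domains.

For a band of mismatches $\mathcal B=[K_1,K_2]$ with $K_1>0$ and width $W=K_2-K_1$, we define the band efficiency
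\begin{equation}
 \eta=\frac{\pi}{8L}\int_{K_1}^{K_2}|F(k)|^2\,dk .
\label{eta}
\end{equation}
Parseval's theorem gives only $\eta\le\pi^2/8\approx1.23$.

The independent-domain crystals of Ref.~\cite{Svozilik2010} will serve for comparison. Their $N_L$ domains have boundaries $z_j=z_{j-1}+l_0+\delta l_j$, where $l_0=\pi/k_0$ and the $\delta l_j$ are independent centered Gaussian variables of variance $\sigma^2/2>0$. Put $L=N_Ll_0$ and $H=\exp[i(k-k_0)l_0-\sigma^2k^2/4]$. As $N_L\to\infty$, the ensemble averages at a fixed $k>0$ obey
\begin{equation}
 \frac{\av{|F|^2}}{L}\to S(k)=\frac{4}{k^2l_0}\,\frac{1-|H|^2}{|1-H|^2},
 \qquad
 \frac{\av{|F|}^2}{\av{|F|^2}}\to\frac{\pi}{4}.
\label{speckle}
\end{equation}
The first limit is contained in Ref.~\cite{Svozilik2010}. The second expresses fully developed speckle.

Both can be derived as follows. Up to bounded end terms, $F=(2i/k)\sum_jY_j$ with $Y_j=(-1)^je^{ikz_j}$. We have $Y_j=Y_{j-1}X_j$, where the $X_j$ are independent, have modulus one and have mean $H$. The bounded martingale differences $Z_j=Y_{j-1}(X_j-H)$ satisfy $\sum_jZ_j=(1-H)\sum_jY_j+O(1)$. Their orthogonality gives the first limit, uniformly on $\mathcal B$. The conditional means of $|Z_j|^2$ and $Z_j^2$ are $1-|H|^2$ and $Y_{j-1}^2(\av{X_j^2}-H^2)$. Correlations of the $Y_j^2$ decay geometrically because $|\av{X_j^2}|<1$, so $N_L^{-1}\sum_jY_j^2\to0$ in mean square. Normalized sums of bounded real martingale differences are asymptotically Gaussian if their averaged conditional variances converge in probability to a constant \cite{Hall1980}. Applied to all real projections of $Z_j$, this theorem shows that $F/\sqrt L$ tends to a circular Gaussian variable. Its first absolute moment converges too, since the second moments are bounded. The Rayleigh distribution then gives $\pi/4$.

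For $\sigma k_0\ll1$ the peak of $S$ at $k_0$ is Lorentzian,
\begin{equation}
 S(k)\simeq\frac{8}{\pi^2}\,\frac{\gamma}{\gamma^2+(k-k_0)^2},
 \qquad \gamma=\frac{\sigma^2k_0^2}{4l_0}.
\label{lorentz}
\end{equation}
Between its half-maximum points such a crystal therefore has a mean efficiency of only $1/2$.

\section{Upper limit of photon-pair generation rates}

Our main result is the following. \emph{For every $L>0$ and every real $s$ with $|s|\le1$,}
\begin{equation}
 \int_{K_1}^{K_2}|F(k)|^2\,dk\le\frac{8L}{\pi}
 \qquad\text{\emph{whenever}}\quad 0<K_1<K_2\le\tfrac74K_1 .
\label{main}
\end{equation}
We first prove a periodic version. Let $s(x)$ be real and $2\pi$-periodic, with $|s|\le1$, Fourier coefficients $c_j$ and $c_0=0$. Then, for every integer $d\ge1$,
\begin{equation}
 \sum_{j=8d}^{14d-1}|c_j|^2\le\frac{4}{\pi^2}.
\label{periodic}
\end{equation}
Steps 1--4 establish Eq.~(\ref{periodic}), and Step 5 deduces Eq.~(\ref{main}).

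\emph{Step 1: mapping to the unit disc.} For $|w|<1$ define
\begin{equation}
 G(w)=\sum_{j\ge1}G_jw^j,\qquad G_j=\frac{\pi}{2}c_j,\qquad b(w)=\tan G(w).
\end{equation}
The real part of $G$ is $\pi/4$ times the Poisson integral of $s$. Hence $|\Rea G|<\pi/4$, so that $b$ is analytic with $|b|<1$ and $b(0)=0$. The inverse relation $G=\arctan b$ can be written as
\begin{equation}
 G=\frac12\int_{-1}^{1}h_t\,dt,\qquad h_t=\frac{b}{1-itb},\qquad
 \frac{\partial h_t}{\partial t}=ih_t^2 .
\label{ht}
\end{equation}
If $s$ had no harmonics below the band, $G$ and $b$ would have the same coefficients inside it. Equation~(\ref{periodic}) would then follow from $\sum|b_j|^2\le1$, which is the classical subordination argument \cite{Rogosinski1943}. An irregular pattern does have low harmonics, and we must show that they cannot help.

\emph{Step 2: a matrix inequality.} Put $\nu=7d$. Multiplication by a power series $f$ acts on the first $2\nu$ Taylor coefficients through the matrix
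\begin{equation}
 \mathcal T(f)=\begin{pmatrix}T(f)&0\\U(f)&T(f)\end{pmatrix},\qquad
 T(f)_{jl}=f_{j-l},\quad U(f)_{jl}=f_{\nu+j-l},
\end{equation}
where $0\le j,l<\nu$ and $f_j=0$ for $j<0$. Both $\mathcal T$ and $T$ turn products of functions into products of matrices. By Parseval's theorem their operator norms are at most $\sup_{|w|<1}|f|$.

Let $A=T(b)$ and $B=U(b)$. Since $\|\mathcal T(b)\|\le1$, we have $2\Rea[\mathbf y^\dagger\mathcal T(b)\mathbf x]\le\|\mathbf x\|^2+\|\mathbf y\|^2$ for all $\mathbf x,\mathbf y$. For $u,v\in\mathbb C^\nu$, the choice $\mathbf x=(u,A^\dagger v)$, $\mathbf y=(Au,v)$ gives a standard property of block contractions (cf.\ \cite{Davis1982}):
\begin{equation}
 2\Rea(v^\dagger Bu)\le\|u\|^2-\|Au\|^2+\|v\|^2-\|A^\dagger v\|^2 .
\label{block}
\end{equation}
The matrix $A$ is strictly lower triangular, so $R=(1-itA)^{-1}$ exists. With $V=T(h_t)$, block multiplication gives
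\begin{equation}
 V=AR=RA,\qquad R=1+itV,\qquad U(h_t)=RBR .
\end{equation}
Let $e=(1,0,\dots,0)^T$, and let $p\in\mathbb C^\nu$ be independent of $t$. We insert $u=Re$ and $v=R^\dagger p$ in Eq.~(\ref{block}). Since $Au=Ve$, $A^\dagger v=V^\dagger p$ and $e^\dagger Ve=0$, we obtain
\begin{equation}
 2\Rea[p^\dagger U(h_t)e]\le1+\|p\|^2+\Rea[p^\dagger(2itV)p]
 -(1-t^2)\left(\|Ve\|^2+\|V^\dagger p\|^2\right).
\label{fixedt}
\end{equation}

\emph{Step 3: averaging over $t$.} By Eq.~(\ref{ht}), $dV/dt=iV^2$. Integration by parts therefore turns the term linear in $V$ into a quadratic one:
\begin{equation}
 \int_{-1}^1 2itV\,dt=-\int_{-1}^1(1-t^2)V^2\,dt .
\end{equation}
The average of Eq.~(\ref{fixedt}) over $t$ becomes
\begin{equation}
 2\Rea[p^\dagger U(G)e]-\|p\|^2\le1-\frac12\int_{-1}^1(1-t^2)\,Q_t\,dt ,
\label{averaged}
\end{equation}
where
\begin{align}
 Q_t&=\|Ve\|^2+\|V^\dagger p\|^2+\Rea(p^\dagger V^2p)\nonumber\\
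 &=\|Ve\|^2-\tfrac14\|Vp\|^2+\|V^\dagger p+\tfrac12Vp\|^2 .
\end{align}
Suppose that $p$ consists of the first $\nu$ coefficients of a polynomial $P$ with $|P|\le2$ on the unit circle. Then $p=T(P)e$, and $T(P)$ commutes with $V$. Thus $\|Vp\|=\|T(P)Ve\|\le2\|Ve\|$ and $Q_t\ge0$. As $U(G)e=(G_\nu,\dots,G_{2\nu-1})^T$, Eq.~(\ref{averaged}) yields
\begin{equation}
 \sum_{j=0}^{\nu-1}\left[2\Rea(p_j^*G_{\nu+j})-|p_j|^2\right]\le1 .
\label{test}
\end{equation}

\emph{Step 4: choice of $P$.} We filter $G$ with a trapezoidal window of de la Vall\'ee Poussin type. Let $\Psi_d(x)=\sum_{|l|<d}(1-|l|/d)e^{ilx}\ge0$ be the Fej\'er kernel, and let $D(x)=\sum_{l=-3}^3e^{ilx}$. Define the numbers $m_j$ by
\begin{equation}
 \mathcal K(x)=\Psi_d(x)\,D(xd)\,e^{11ixd}=\sum_jm_je^{ijx}.
\end{equation}
They form a sum of triangles of half-width $d$ centered at $8d,9d,\dots,14d$. Hence $0\le m_j\le1$, with $m_j=0$ for $j\le7d$ and $m_j=1$ for $8d\le j\le14d$. We take
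\begin{equation}
 P(w)=\sum_{j>\nu}m_jG_jw^{j-\nu}.
\end{equation}
On the unit circle, $|P|$ is $\pi/2$ times the modulus of the convolution of $\mathcal K$ with $s$. Because $s$ is real and $|s|\le1$,
\begin{equation}
 |P|\le\frac\pi2\max_\varphi\,\mean\left|\Rea(e^{i\varphi}\mathcal K)\right|
 =\frac\pi2\max_\varphi\,\mean|D(x)\cos(11x+\varphi)| ,
\label{supP}
\end{equation}
where ``mean'' is the average over a period. The Fej\'er kernel drops out because it multiplies a function of period $2\pi/d$, has mean one, and has no harmonic at a nonzero multiple of $d$.

Now write $|\cos\theta|=2/\pi+q'(\theta)$. The $\pi$-periodic function $q$ equals $\sin\theta-2\theta/\pi$ for $|\theta|\le\pi/2$. Its extrema lie at $\cos\theta=2/\pi$, and $|q|<0.211$. Integration between the zeros of $D$, and the Cauchy--Schwarz inequality, give respectively
\begin{equation}
 \mean|D|=\frac17+\frac2\pi\sum_{l=1}^3\frac1l\tan\frac{\pi l}{7}<1.779,
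 \qquad \mean|D'|\le\sqrt{28}.
\end{equation}
Integrating the term with $q'$ in Eq.~(\ref{supP}) by parts, we find
\begin{equation}
 |P|\le1.779+\frac\pi2\cdot\frac{0.211\sqrt{28}}{11}<1.94<2 .
\end{equation}
Equation~(\ref{test}) therefore applies and reads $\sum_{j=7d}^{14d-1}(2m_j-m_j^2)|G_j|^2\le1$. All terms are nonnegative, and $m_j=1$ for $8d\le j<14d$. This proves Eq.~(\ref{periodic}).

\emph{Step 5: a crystal of finite length.} Place copies of the given crystal end to end up to a total length $\Lambda$, and give each copy an independent, equally probable sign. Continue the pattern by $s(z+\Lambda)=-s(z)$, and set $x=\pi z/\Lambda$. All even coefficients vanish, including $c_0$. For odd $j$, the average of $|c_j|^2$ over the signs is $|F(\pi j/\Lambda)|^2/(\Lambda L)$. Equation~(\ref{periodic}) holds for every choice of signs, and so
\begin{equation}
 \frac{1}{2\pi L}\sum_{\substack{8d\le j<14d\\ j\ {\rm odd}}}
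 \frac{2\pi}{\Lambda}\,|F(\pi j/\Lambda)|^2\le\frac{4}{\pi^2}.
\end{equation}
Choose $d=\lfloor K_1\Lambda/8\pi\rfloor$ and let $\Lambda\to\infty$. The sum is a Riemann sum of the continuous function $|F|^2$ over $[K_1,7K_1/4]$. This completes the proof of Eq.~(\ref{main}).

Some restriction on the band is necessary. \emph{If $K_2/K_1>7/3$, there are poled crystals with $\eta>1$.} To see this, take the pattern $s=\pm1$ with $s(x+\pi)=-s(x)$ and domain walls at $x=0,\pm\alpha$ modulo $\pi$. Its odd coefficients have moduli $|c_j|=2|1-2\cos j\alpha|/(\pi j)$. For $\alpha=\pi/3+\varepsilon$,
\begin{align}
 \frac{\pi^2}{4}\left(|c_3|^2+|c_5|^2+|c_7|^2\right)
 &=(1-6\varepsilon^2)+(3\varepsilon^2-5\sqrt3\,\varepsilon^3)
 +(3\varepsilon^2+7\sqrt3\,\varepsilon^3)+O(\varepsilon^4)\nonumber\\
 &=1+2\sqrt3\,\varepsilon^3+O(\varepsilon^4),
\label{counter}
\end{align}
which exceeds one for small $\varepsilon>0$. Scale the period so that these three harmonics lie in the interior of $\mathcal B$. As $L\to\infty$, the function $|F|^2/2\pi L$ concentrates in lines of weights $|c_j|^2$, and hence $\eta>1$ for long crystals. The excess is small, but it shows that the slowly varying area rule is not valid in general. We have not decided the ratios between $7/4$ and $7/3$.

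We note a mathematical consequence. Let $f$ be a real trigonometric polynomial without constant term whose positive frequencies have ratios below $7/4$. Taking $s=\sgn f$ and $L\to\infty$ in Eq.~(\ref{main}), and using the Cauchy--Schwarz inequality, we get $(\mean|f|)^2\le(8/\pi^2)\mean f^2$. For the different class of polynomials with only real zeros, the same inequality is a case of Baernstein's conjecture, recently proved by Zhang \cite{Zhang2026}.

We now return to photon pairs. Let $k(\omega)$ map an interval $J$ of signal frequencies monotonically onto a band with $K_2\le7K_1/4$. We assume that $k'(\omega)$ is continuous and has at most finitely many zeros. For degenerate emission of equally polarized photons, $J$ is one half of the symmetric spectrum. Let $N=\int_Jn\,d\omega$ be the generation rate and $\phi=n/N$ the normalized spectrum. A change of variable in Eq.~(\ref{main}) gives
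\begin{equation}
 N\le N_{\max}[\phi]=\frac{8L}{\pi}
 \left[\int_J\frac{\phi(\omega)\,|k'(\omega)|}{C(\omega)}\,d\omega\right]^{-1}.
\label{rate}
\end{equation}
At a fixed spectrum no poling can thus improve on the linear growth with $L$ observed in Ref.~\cite{Svozilik2010}. The next section shows that the coefficient in Eq.~(\ref{rate}) is the best possible.

\section{Generation rates and intensity spectra of shuffled crystals}

Our construction combines known ingredients. The length devoted to each mismatch follows the stationary-phase rule of nonlinear frequency modulation \cite{Fowle1964}. The order of the frequencies is permuted as in frequency-hopped radar signals \cite{Costas1984}. Shuffled segments of a linearly chirped crystal were examined numerically in Ref.~\cite{Perina2011}. What we add is an error bound that holds for every realization and includes all Fourier orders.

Assume $K_2\le7K_1/4$, and let the target $\rho(k)$ be a probability density on $\mathcal B$ with $\rho\le r/W$ for some constant $r$. Divide $\mathcal B$ into $M$ cells with edges $\kappa_j=K_1+jW/M$. Let $\rho_j$ be the mean of $\rho$ over the $j$th cell, and let $\rho^{(M)}$ be the step function with these values. To each cell with $\rho_j>0$ we assign a segment of length $L_j=LW\rho_j/M$. The segments fill the crystal in any order. A segment that begins at $y_j$ is poled according to
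\begin{equation}
 s(z)=\sgn\cos\theta_j(z),\qquad
 \theta_j(z)=\varphi_j+\kappa_{j-1}(z-y_j)+\frac{(z-y_j)^2}{2L\rho_j},
\label{design}
\end{equation}
so that $\theta_j'$ sweeps the $j$th cell. The phases $\varphi_j$ are arbitrary. They may be random, or they may be matched at the joints, in which case all inner domains have lengths between $\pi/K_2$ and $\pi/K_1$.

Put $\mu=M/\sqrt{2\pi WL}$ and $\ell_M=\sum_{l=1}^M1/l$. \emph{For every order of the segments and all phases,}
\begin{equation}
 \left[\int_{\mathcal B}\left(\frac{|F(k)|}{\sqrt{8L/\pi}}-\sqrt{\rho^{(M)}(k)}\right)^2dk\right]^{1/2}
 \le\left(8\mu\sqrt r\right)^{1/2}+(4\ell_M+2)\,\mu .
\label{every}
\end{equation}

To derive this, we expand the square wave in its boundedly convergent Fourier series:
\begin{equation}
 F(k)=\frac2\pi\sum_j\sum_{m\ {\rm odd}}\frac{(-1)^{(|m|-1)/2}}{|m|}\,I_{jm}(k),\qquad
 I_{jm}=\int_{y_j}^{y_j+L_j}e^{i[kz-m\theta_j(z)]}\,dz .
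\label{orders}
\end{equation}
Each $I_{jm}$ is a Fresnel integral. For $\lambda>0$ and $x\ge0$, moving the contour to $\lambda(z^2-x^2)/2=\pm iy$ bounds a Fresnel tail by
\begin{equation}
 \left|\int_x^\infty e^{\pm i\lambda z^2/2}dz\right|
 \le\int_0^\infty\frac{e^{-y}\,dy}{|\lambda^2x^2+2i\lambda y|^{1/2}}
 \le\min\left\{\sqrt{\frac{\pi}{2\lambda}},\,\frac1{\lambda x}\right\}.
\label{tail}
\end{equation}
Here $\lambda x$ is the modulus of the derivative of the phase at the end point.

Consider $m=1$. If $k$ lies in the $j$th cell, $I_{j1}$ is a complete Fresnel integral, of modulus $\sqrt{2\pi L\rho_j}$, minus two tails. For any other real $k$ it is a difference of two tails. In both cases the tails contribute at most
\begin{equation}
 E(k-\kappa_{j-1})+E(k-\kappa_j),\qquad
 E(x)=\min\left\{\frac a2,\frac1{|x|}\right\},\quad a=\sqrt{\frac{2\pi Lr}{W}} .
\label{edges}
\end{equation}
For $k\in\mathcal B$, let $\delta(k)$ be the distance to the nearest cell edge. The $l$th closest of the remaining edges is at least $lW/2M$ away. Each edge belongs to at most two cells, so all the tails add up to at most $2E(\delta)+4M\ell_M/W$.

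The other orders have no stationary point for $k\in\mathcal B$. Equation~(\ref{tail}) gives $|I_{jm}|\le2/[(m-2)K_1]$ for $m\ge3$ and $|I_{jm}|\le2/[(|m|+1)K_1]$ for $m\le-1$. Their sum with the weights $1/|m|$ is at most $M(1+2\ln2)/K_1$, which is less than $2M/W$ because $W\le3K_1/4$. Altogether,
\begin{equation}
 \left|\frac\pi2|F(k)|-\sqrt{2\pi L\rho^{(M)}(k)}\right|
 \le2E(\delta(k))+(4\ell_M+2)\frac MW .
\label{pointwise}
\end{equation}
Since $\int_0^\infty E^2dx=a$, the square of the first term on the right integrates to at most $8Ma$ over $\mathcal B$. Taking $L^2$ norms and dividing by $\sqrt{2\pi L}$ proves Eq.~(\ref{every}).

Now let $L$ and $M$ grow in such a way that
\begin{equation}
 M\to\infty,\qquad \frac{M\ln M}{\sqrt{WL}}\to0 .
\label{regime}
\end{equation}
Then $\rho^{(M)}\to\rho$ in $L^1$, and hence $|F|/\sqrt{8L/\pi}\to\sqrt\rho$ in $L^2(\mathcal B)$, uniformly over all realizations. In particular $\eta\to1$, so the constant in Eq.~(\ref{main}) is sharp. By Eq.~(\ref{pointwise}), $|F|/\sqrt L$ stays bounded. The convergence therefore also holds in $L^2(J,d\omega)$, even though $k'$ may have zeros.

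Given any bounded normalized spectrum $\phi$ on $J$, we choose $\rho(k(\omega))\propto\phi(\omega)/C(\omega)$ and obtain
\begin{equation}
 \sup_{\rm realizations}\ \int_J\left|\frac{n(\omega)}{N_{\max}[\phi]}-\phi(\omega)\right|d\omega\to0 .
\label{attain}
\end{equation}
\emph{Every realization thus approaches the prescribed spectrum at the highest rate that any poling allows.} The integrated weight of the speckle vanishes. The unshuffled nonlinear chirp is one of these realizations, so it too is asymptotically optimal, and no disorder can surpass it in this limit.

Equation~(\ref{every}) is informative only for very large $WL$. The efficiency converges much sooner. Take a flat target ($r=1$) and uniformly distributed phases $\varphi_j$, independent of each other and of the order. The terms of Eq.~(\ref{orders}) are then uncorrelated, so $\av{|F|^2}\ge(4/\pi^2)\sum_j|I_{j1}|^2$. The sum $\sum_j|I_{j1}|^2$ integrates to $2\pi L$ over the real axis. By Eq.~(\ref{edges}), its integral over $k>K_2$ is at most $2a+4\sum_{l=1}^MM/(lW)$, and the same holds for $k<K_1$. Therefore
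\begin{equation}
 1-\frac{4}{\sqrt{2\pi WL}}-\frac{4M\ell_M}{\pi WL}\le\av{\eta}\le1 .
\label{finite}
\end{equation}

As an example, take the LiNbO$_3$ crystal of Ref.~\cite{Svozilik2010}, with 2000 domains, $l_0=9.515~\mu$m and chirping parameter $\zeta=10^6$~m$^{-2}$. Its chirp covers approximately $k_0\pm\zeta L$. Degenerate emission uses only the lower half of this range, for which $WL=\zeta L^2\approx362$ and $K_2/K_1\approx1.06$. In this band Eq.~(\ref{finite}) guarantees $\av\eta>0.86$ for six shuffled segments. The Lorentzian (\ref{lorentz}) with $\gamma=W$ gives $1/4$ in the same band, or $1/2$ if it is recentered with its half-maximum points at the band edges.

The rates can also be compared at equal full width at half maximum, as in Ref.~\cite{Svozilik2010}. For this illustration we take long crystals, constant $C$ and $k=k_0-\beta\Omega^2$, where $\Omega=\omega-\omega_p/2$. Let the half-maximum points be $\pm\Omega_m$, and put $W=\beta\Omega_m^2\ll k_0$ and $N_0=8CL\Omega_m/\pi W$. Equation~(\ref{lorentz}) with $\gamma=W$, together with $\int_{-\infty}^{\infty}dx/(1+x^4)=\pi/\sqrt2$, gives the mean rate of independent-domain crystals. Flat densities of widths $2W$ and $W$ give the other two rates:
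\begin{equation}
 N_{\rm independent}=\frac{N_0}{\sqrt2},\qquad
 N_{\rm centered\ chirp}=N_0,\qquad
 N_{\rm shuffled}=2N_0 .
\end{equation}
The gain over the earlier random crystals is $2\sqrt2\approx2.8$. The factor of two over the centered chirp comes only from the placement of the band, and a shifted chirp would gain it as well.

The limit also provides an absolute scale for engineered crystals. The broadband target of Ref.~\cite{Schlosser2026} has a Gaussian envelope of height $2/\pi$ and standard deviation $L/4$. Its total weight corresponds to $\eta=(\sqrt\pi/4)\operatorname{erf}2\approx0.44$. At the same length, pump and spectrum there is thus room for a factor of about $2.3$ in our model, and for no more, however short the domains are made.

\section{Temporal correlations}

We consider the pairs collected from $J$, together with its mirror image in the degenerate case. For a symmetric two-photon amplitude, the Hong--Ou--Mandel coincidence rate \cite{Hong1987} is
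\begin{equation}
 R_n(\tau)=1-\frac{\int n(\omega)\cos[(2\omega-\omega_p)\tau]\,d\omega}{\int n(\omega)\,d\omega}.
\end{equation}
By Eq.~(\ref{attain}), the dips of all shuffled crystals converge to the dip of the prescribed spectrum, uniformly in the delay $\tau$. The realization-dependent oscillations seen in Ref.~\cite{Svozilik2010} disappear.

Sum-frequency generation measures the squared modulus of the two-photon wave packet
\begin{equation}
 \mathcal A(\tau)=\int\Gamma(\omega)\,e^{i\chi(\omega)}F(k(\omega))\,e^{-i\omega\tau}\,d\omega .
\end{equation}
The continuous positive factor $\Gamma$ collects the coupling constant and the field normalizations. The phase $\chi$ includes propagation and a compensator adapted to the given realization. With ideal compensation, $e^{i\chi}F=|F|$. For shuffled crystals in the regime (\ref{regime}) we then have
\begin{equation}
 \frac{\mathcal A(\tau)}{\sqrt L}\to
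 \sqrt{\frac8\pi}\int\Gamma(\omega)\sqrt{\rho(k(\omega))}\,e^{-i\omega\tau}\,d\omega .
\label{packet}
\end{equation}
The convergence holds in $L^2(d\tau)$ by Parseval's theorem, and uniformly in $\tau$ by the Cauchy--Schwarz inequality. It is also uniform over the realizations. No crystal followed by a passive filter can produce this wave packet with a larger amplitude, since that would contradict Eq.~(\ref{main}).

Independent-domain crystals have no such limit. Let $\mathcal A_0$ be any wave packet that does not depend on the realization. At each frequency, the difference between the spectral amplitudes of $\mathcal A$ and $\mathcal A_0$ is at least the difference of their moduli. Its mean square is therefore at least $\Gamma^2(\av{|F|^2}-\av{|F|}^2)$. Parseval's theorem, Eq.~(\ref{speckle}) and dominated convergence give
\begin{equation}
 \liminf_{L\to\infty}
 \frac{\av{\int|\mathcal A-\mathcal A_0|^2d\tau}}{\av{\int|\mathcal A|^2d\tau}}
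 \ge1-\frac\pi4\approx0.21
\end{equation}
for every choice of the phase compensator. The factor $\pi/4$ is the one known from phase-only focusing through scattering media \cite{Vellekoop2007}. At least 21\,\% of the compressed signal of these crystals thus remains random, whereas for shuffled crystals this fraction tends to zero.

\section{Conclusion}

An exact limit $8L/\pi$ has been proved for the band-integrated response of an arbitrarily poled crystal. It holds at every length for mismatch ratios up to $7/4$ and fails for ratios above $7/3$. The intermediate range remains open. The limit determines the highest photon-pair rate compatible with a given spectrum. Long, randomly shuffled crystals attain this rate in every realization, and their spectra and compensated wave packets become reproducible. The loss of brightness and the speckle of earlier randomly poled sources are therefore avoidable.

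\begin{thebibliography}{99}

\bibitem{Hong1987} C. K. Hong, Z. Y. Ou, and L. Mandel, Phys. Rev. Lett. \textbf{59}, 2044 (1987).

\bibitem{Armstrong1962} J. A. Armstrong, N. Bloembergen, J. Ducuing, and P. S. Pershan, Phys. Rev. \textbf{127}, 1918 (1962).

\bibitem{Fejer1992} M. M. Fejer, G. A. Magel, D. H. Jundt, and R. L. Byer, IEEE J. Quantum Electron. \textbf{28}, 2631 (1992).

\bibitem{Carrasco2004} S. Carrasco \emph{et al.}, Opt. Lett. \textbf{29}, 2429 (2004).

\bibitem{Harris2007} S. E. Harris, Phys. Rev. Lett. \textbf{98}, 063602 (2007).

\bibitem{Nasr2008} M. B. Nasr \emph{et al.}, Phys. Rev. Lett. \textbf{100}, 183601 (2008).

\bibitem{Phillips2013} C. R. Phillips, L. Gallmann, and M. M. Fejer, Opt. Express \textbf{21}, 10139 (2013).

\bibitem{Tambasco2016} J.-L. Tambasco \emph{et al.}, Opt. Express \textbf{24}, 19616 (2016).

\bibitem{Graffitti2017} F. Graffitti \emph{et al.}, Quantum Sci. Technol. \textbf{2}, 035001 (2017).

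\bibitem{Schlosser2026} M. Schlosser, T. Faleo, G. Weihs, R. Keil, and S. Frick, ``Deterministic nonlinear domain engineering algorithm with variable sub-coherence-length domains,'' arXiv:2611.21156 (2026).

\bibitem{Baudrier2004} M. Baudrier-Raybaut \emph{et al.}, Nature \textbf{432}, 374 (2004).

\bibitem{Svozilik2010} J. Svozil\'{\i}k and J. Pe\v{r}ina Jr., ``Intense ultra-broadband down-conversion from randomly poled nonlinear crystals,'' arXiv:1012.0772 (2010).

\bibitem{Perina2011} J. Pe\v{r}ina Jr. and J. Svozil\'{\i}k, ``Randomly poled crystals as a source of photon pairs,'' arXiv:1101.0757 (2011).

\bibitem{Teich2026} M. C. Teich, M. C. Booth, F. Lissandrin, and B. E. A. Saleh, ``Photoemission and absorption under classical and entangled-photon-pair illumination,'' arXiv:2604.13375 (2026).

\bibitem{Nash1970} F. R. Nash, G. D. Boyd, M. Sargent III, and P. M. Bridenbaugh, J. Appl. Phys. \textbf{41}, 2564 (1970).

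\bibitem{Fan2026} L. Fan, ``Optimal quasi-phase matching design for cascaded frequency conversion,'' arXiv:2611.40207 (2026).

\bibitem{Wyrowski1991} F. Wyrowski, Opt. Lett. \textbf{16}, 1915 (1991).

\bibitem{Krackhardt1992} U. Krackhardt, J. N. Mait, and N. Streibl, Appl. Opt. \textbf{31}, 27 (1992).

\bibitem{Hall1980} P. Hall and C. C. Heyde, \emph{Martingale Limit Theory and Its Application} (Academic, 1980), Chap.~3.

\bibitem{Rogosinski1943} W. Rogosinski, Proc. London Math. Soc. (2) \textbf{48}, 48 (1943).

\bibitem{Davis1982} C. Davis, W. M. Kahan, and H. F. Weinberger, SIAM J. Numer. Anal. \textbf{19}, 445 (1982).

\bibitem{Zhang2026} T. Zhang, ``Baernstein's quasi-norm monotonicity conjecture for polynomials with unimodular zero,'' arXiv:2610.02009 (2026).

\bibitem{Fowle1964} E. N. Fowle, IEEE Trans. Inf. Theory \textbf{10}, 61 (1964).

\bibitem{Costas1984} J. P. Costas, Proc. IEEE \textbf{72}, 996 (1984).

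\bibitem{Vellekoop2007} I. M. Vellekoop and A. P. Mosk, Opt. Lett. \textbf{32}, 2309 (2007).

\end{thebibliography}

\end{document}
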